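\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fst}{\mathbf{f}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Unimodality for the spectral distribution of L\'evy matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_\alpha$, $0<\alpha<2$, be the limiting eigenvalue distribution of Wigner matrices whose entries have tail index $\alpha$. Two results are established: (1) $\mu_\alpha$ is unimodal for every $\alpha$; (2) $\mu_\alpha$ is the free multiplicative convolution of the symmetric free $\alpha$-stable law with a $\boxtimes$-infinitely divisible law. Moreover, $\mu_\alpha$ is a scale mixture of Cauchy laws exactly when $\alpha\le1$. It is never freely infinitely divisible, so the unimodality theorems for free L\'evy processes do not cover it. Both results depend on inverting the Laplace transform of the Weibull distribution on a whole half-plane.
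\end{abstract}

keywords: L\'evy matrices, heavy tails, free probability, stable laws, unimodality

Mathematics Subject Classification 2020: 60B20, 46L54, 60E07

\section{Introduction}

We call a probability measure on $\R$ \emph{unimodal} with mode $m$ when, apart from a possible atom at $m$, it has a density that is non-decreasing to the left of $m$ and non-increasing to the right of $m$.

For each $\alpha\in(0,2)$, three symmetric laws with tail index $\alpha$ arise as universal limits. Sums of independent variables give the classical stable law, whose unimodality is contained in Yamazato's theorem \cite{Y78}. Sums of free variables give the free stable law, which Biane proved to be unimodal \cite{BP99}. The third law, $\mu_\alpha$, is the limiting eigenvalue distribution of the \emph{L\'evy matrices} of Cizeau and Bouchaud \cite{CB94}. It takes the place of the semicircle law when the entries of a Wigner matrix have tail index $\alpha$. Numerical plots of its density show a single peak, but to our knowledge unimodality has not been proved for any $\alpha$. This paper settles the question. The main results are the following.
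\begin{itemize}
\item[(L1)] For every $\alpha\in(0,2)$ the law $\mu_\alpha$ is unimodal, and its density has a strictly negative derivative on $(0,\infty)$.
\item[(L2)] The law $\mu_\alpha$ is the free multiplicative convolution of the symmetric free $\alpha$-stable law with a $\boxtimes$-infinitely divisible law.
\end{itemize}
They are stated precisely in Theorems \ref{thm:main} and \ref{thm:factor}. Two further results, which do not mention random matrices, supply the proofs:
\begin{itemize}
\item[(In)] The inverse of the Laplace transform of a Weibull distribution with shape $\beta>1$ continues analytically to the lower half-plane;
\item[(Cr)] A criterion for a symmetric law to be unimodal, in terms of the inverse of $zG(z)$, where $G$ is the Cauchy transform.
\end{itemize}

The law $\mu_\alpha$ is known only through a fixed point equation. Write $G_\mu(z)=\int(z-x)^{-1}\mu(\mathrm{d}x)$ for $z\in\C^+$.

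\begin{theorem}[Ben Arous and Guionnet \cite{BAG08}; see also \cite{BDG09,BCC11}]\label{thm:BAG}
Let $M_{ij}=M_{ji}$, $1\le i\le j$, be i.i.d.\ real random variables such that $\mathbb{P}(|M_{11}|>x)$ is regularly varying with index $-\alpha$, where $0<\alpha<2$. Put $a_n=\inf\{x:\mathbb{P}(|M_{11}|>x)\le1/n\}$. The empirical eigenvalue distribution of $(M_{ij}/a_n)_{i,j\le n}$ converges weakly, in probability, to a symmetric probability measure $\mu_\alpha$ that depends only on $\alpha$. For each $u>0$ there is $y>0$ such that
\begin{equation}\label{eq:CB}
\begin{split}
y&=\frac1{\Gamma(\alpha/2)}\int_0^\infty s^{\alpha/2-1}\,\e^{-us-\Gamma(1-\alpha/2)\,y\,s^{\alpha/2}}\dd s,\\
\ri\,G_{\mu_\alpha}(\ri u)&=\int_0^\infty \e^{-us-\Gamma(1-\alpha/2)\,y\,s^{\alpha/2}}\dd s.
\end{split}
\end{equation}
\end{theorem}

The papers \cite{BAG08,BDG09,BCC11} also show that $\mu_\alpha$ has a bounded density, compute its value at $0$, and prove that it is asymptotic to $\frac\alpha2|x|^{-1-\alpha}$ at infinity. Regularity of the solution of \eqref{eq:CB} near the real line enters the local theory developed in \cite{BG13,ALY21}. These results describe the density locally or asymptotically, and they leave room for further peaks at intermediate energies. Our argument reproves regularity on $(0,\infty)$ along the way; the new point in (L1) is the sign of the derivative.

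The method for (L1) comes from the study of free L\'evy processes, and in particular from the proof of the next theorem.

\begin{theorem}[Hasebe and Sakuma \cite{HS17}]\label{thm:HS}
Let $\mu$ be symmetric and freely infinitely divisible. All the powers $\mu^{\boxplus s}$, $s>0$, are unimodal precisely when the free L\'evy measure of $\mu$ is unimodal.
\end{theorem}

That proof builds on \cite{HT14,HT16} and on Huang's density formula \cite{Hu}. It parametrizes the density by the curve on which the inverse of $1/G_\mu$ is real. It then controls this curve by showing that a Poisson-type integral of the L\'evy measure is monotone along arcs of the circles tangent to the real axis at the origin. Related arguments were later applied to free additive and multiplicative Brownian motions \cite{HU18,HUW}.

Theorem \ref{thm:HS} says nothing about $\mu_\alpha$, which turns out not to be freely infinitely divisible. The idea survives, however, if one inverts $zG_\mu(z)$ and uses the same circles in the plane of that function. The free L\'evy measure is then replaced by a multiplicative one, as in the density formulas of Huang and Zhong \cite{HZ14}. This gives (Cr).

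It is not visible from \eqref{eq:CB} that $\mu_\alpha$ has such a multiplicative L\'evy measure. This is what (In) provides. To prove (In) we use the argument principle with a barrier curve, a technique of Bo\.zejko and Hasebe \cite{BH13,H14}. We find the barrier by integrating along contours of constant phase, as in Zolotarev's formula for stable densities \cite{Z86}.

The background of (L2) is the comparison between L\'evy matrices and free L\'evy matrices made by Burda et al.\ \cite{B07}. The two limit laws have the same tail index but are different, and (L2) is an exact relation between them. The same factor links the classical and the free positive $\alpha/2$-stable laws. For the latter pair, a factorization under the \emph{classical} product was found by Hasebe and Kuznetsov \cite{HK14}.

Section \ref{sec:prelim} fixes notation and rewrites \eqref{eq:CB}. Section \ref{sec:inverse} proves (In). Section \ref{sec:unimodal} proves (Cr) and (L1). Section \ref{sec:factor} proves (L2), draws consequences for classical and free infinite divisibility, and ends with two questions.

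\section{Preliminaries}\label{sec:prelim}

Powers, logarithms and arguments take their principal values unless we say otherwise. The upper and lower half-planes are $\C^+$ and $\C^-$.

\subsection{Transforms and free multiplicative convolution}

For a symmetric probability measure $\mu\neq\delta_0$ put
\begin{equation}\label{eq:T}
T_\mu(z):=1-zG_\mu(z)=\int_\R\frac{x^2}{x^2-z^2}\,\mu(\mathrm{d}x),\qquad z\in\C^+.
\end{equation}
This function maps $\ri(0,\infty)$ into $(0,1)$, the open first quadrant into $\C^+$, and the open second quadrant into $\C^-$. Also $T_\mu(\ri u)\to1-\mu(\{0\})$ as $u\downarrow0$.

The \emph{$S$-transform} of a probability measure $\sigma$ on $(0,\infty)$ is defined on $(-1,0)$ by
\begin{equation}\label{eq:S}
S_\sigma(-t)=\frac{1-t}{tv},\qquad\text{where}\quad t=\int_0^\infty\frac{x}{v+x}\,\sigma(\mathrm{d}x),\quad v>0.
\end{equation}
It determines $\sigma$, and it satisfies $S_{\sigma\boxtimes\tau}=S_\sigma S_\tau$ \cite{BV93}. If $\mu$ is symmetric, then $\mu\boxtimes\sigma$ is symmetric and
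\begin{equation}\label{eq:APA}
(\mu\boxtimes\sigma)^2=\sigma\boxtimes\mu^2\boxtimes\sigma,
\end{equation}
where $\mu^2$ is the image of $\mu$ under $x\mapsto x^2$ \cite{APA09}. In Section \ref{sec:factor} we need the following result.

\begin{theorem}[Bercovici and Voiculescu \cite{BV93}]\label{thm:BV}
Let $\Lambda$ be analytic in $\C^+\cup(0,1)\cup\C^-$ and real on $(0,1)$, with $\im\Lambda\ge0$ in $\C^+$. Then there is a $\boxtimes$-infinitely divisible probability measure $\sigma$ on $(0,\infty)$ such that $S_\sigma(-t)=\e^{\Lambda(t)}$ for $0<t<1$.
\end{theorem}

Let $\fst_\alpha$ be the symmetric free $\alpha$-stable law, normalized so that $1/G_{\fst_\alpha}(\ri u)=\ri y$ is equivalent to $u=y-y^{1-\alpha}$ for $u,y>0$. Then $t=T_{\fst_\alpha}(\ri u)=y^{-\alpha}$, and hence
\begin{equation}\label{eq:free}
u=(1-t)\,t^{-1/\alpha}.
\end{equation}
The positive free stable law $\fst^+_a$, $0<a<1$, is normalized by $S_{\fst_a^+}(-t)=t^{1/a-1}$; see \cite{BP99}.

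\subsection{The Weibull transform and the law $\mu_\alpha$}

For $\beta>1$ let
\begin{equation}\label{eq:k}
k(\eta):=\beta\int_0^\infty s^{\beta-1}\e^{-s^\beta-\eta s}\dd s=\int_0^\infty \e^{-r-\eta r^{1/\beta}}\dd r,\qquad\eta\in\C.
\end{equation}
This is the Laplace transform of the Weibull distribution with shape $\beta$. It is entire. On $\R$ it has a negative derivative and decreases from $\infty$ to $0$, with $k(0)=1$. So we may define an increasing function $h\colon(-\infty,1)\to\R$ by
\begin{equation}\label{eq:h}
k(h(t))=1-t.
\end{equation}

Let $A$ be a positive stable random variable with $\E\,\e^{-sA}=\e^{-s^{1/\beta}}$. For $\eta>0$ the second integral in \eqref{eq:k} equals $\int_0^\infty\e^{-r}\,\E\,\e^{-r\eta^\beta A}\dd r$. By analytic continuation,
\begin{equation}\label{eq:kA}
k(\eta)=\E\Big[\frac1{1+\eta^\beta A}\Big],\qquad|\arg\eta|<\frac\pi\beta.
\end{equation}
In particular,
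\begin{equation}\label{eq:sign}
\im k(\eta)<0\ \text{ if }\ 0<\arg\eta<\frac\pi\beta,\qquad \im k(\eta)>0\ \text{ if }\ -\frac\pi\beta<\arg\eta<0.
\end{equation}

Whenever $\mu_\alpha$ is under discussion we take
\begin{equation}
\beta=\frac2\alpha,\qquad\gamma=\frac1\alpha,\qquad c=\frac{\Gamma(1-\alpha/2)}{\Gamma(1+\alpha/2)}.
\end{equation}

\begin{lemma}\label{lem:eq}
For $u>0$, the number $t=T_{\mu_\alpha}(\ri u)$ satisfies $u=c^\gamma\,t^\gamma\,h(t)^{-\beta}$.
\end{lemma}

\begin{proof}
Put $a=\alpha/2$ and $b=\Gamma(1-a)y$, with $y$ as in \eqref{eq:CB}. The first equation in \eqref{eq:CB} reads
\[
b=c\int_0^\infty as^{a-1}\e^{-us-bs^a}\dd s.
\]
Since $\int_0^\infty(u+abs^{a-1})\e^{-us-bs^a}\dd s=1$, the second equation gives $t=b^2/c$. With the substitution $r=us$, it also gives $1-t=k(bu^{-a})$. Hence $h(t)=bu^{-a}$, that is, $u=b^\beta h(t)^{-\beta}=(ct)^\gamma h(t)^{-\beta}$.
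\end{proof}

\section{Inverting the Weibull transform}\label{sec:inverse}

In this section $\beta>1$ is arbitrary and $p:=\beta/(\beta-1)$. The precise form of (In) is as follows.

\begin{theorem}\label{thm:inverse}
The function $h$ extends analytically to $\C\setminus[1,\infty)$ and maps $\C^+$ into $\C^+$. The function
\begin{equation}\label{eq:Lambda0}
\Lambda_0(t):=\beta\log\frac{h(t)}t+\log(1-t),\qquad t<1,
\end{equation}
also extends analytically to $\C\setminus[1,\infty)$, and $\im\Lambda_0$ is bounded and nonnegative in $\C^+$.
\end{theorem}

By \eqref{eq:sign}, $k$ maps the sector $0<\arg\eta<\pi/\beta$ into $\C^-$. We enlarge this sector up to a curve on which $\im k\ge0$. For $\pi/\beta<\vartheta<\pi$ define $R(\vartheta)>0$ by
\begin{equation}\label{eq:R}
R(\vartheta)^p:=\frac{\beta^p}{\beta-1}\ \max_{0\le\delta\le\pi/\beta}\frac{(2\pi-\beta\delta)\,(\sin\beta\delta)^{p-1}}{\sin^p(\vartheta-\delta)}.
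\end{equation}
The quotient is jointly continuous in $(\vartheta,\delta)$ and vanishes at $\delta=0$ and $\delta=\pi/\beta$. So $R$ is continuous, and the maximum is attained at an interior point.

\begin{lemma}\label{lem:barrier}
We have $\im k(R(\vartheta)\e^{\ri\vartheta})\ge0$ for all $\vartheta\in(\pi/\beta,\pi)$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\vartheta\ne2\pi/\beta$. Put $R=R(\vartheta)$ and $\eta=R\e^{\ri\vartheta}$, and consider the entire function
\[
g(\ell):=\exp(\beta\ell-\eta\e^\ell-\e^{\beta\ell}).
\]
Then $k(\eta)=\beta\int_\R g(\ell)\dd\ell$. At $\ell=\log r-\ri\delta$ we have $g=|g|\e^{-\ri H(r,\delta)}$, where
\begin{equation}
H(r,\delta):=\beta\delta+Rr\sin(\vartheta-\delta)-r^\beta\sin\beta\delta.
\end{equation}

\medskip\noindent
\textbf{Step 1} (A curve on which $H=2\pi$). For $0<\delta<2\pi/\beta$ we have $H(0,\delta)<2\pi$.

If $0<\delta<\pi/\beta$, then $H(\cdot,\delta)$ is strictly concave and tends to $-\infty$. Its maximum is attained at
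\[
r_0(\delta)=\Big(\frac{R\sin(\vartheta-\delta)}{\beta\sin\beta\delta}\Big)^{p-1}
\]
and equals
\[
\beta\delta+\frac{\beta-1}{\beta^p}\cdot\frac{R^p\sin^p(\vartheta-\delta)}{(\sin\beta\delta)^{p-1}}.
\]
By \eqref{eq:R} this value is at least $2\pi$, with equality at some $\delta_*\in(0,\pi/\beta)$. Thus the equation $H=2\pi$ has roots $r_-(\delta)\le r_0(\delta)\le r_+(\delta)$. They are continuous in $\delta$ and coincide at $\delta_*$.

If $\pi/\beta\le\delta<2\pi/\beta$, then $H(\cdot,\delta)$ is convex and tends to $+\infty$; for $\delta=\pi/\beta$ this uses $\pi/\beta<\vartheta<\pi$. So $H=2\pi$ has a single positive root, and $\partial_rH>0$ there. By the implicit function theorem this root continues $r_-$ across $\delta=\pi/\beta$, and we keep the name $r_-$ for it.

Define $r(\delta):=r_+(\delta)$ on $(0,\delta_*]$ and $r(\delta):=r_-(\delta)$ on $[\delta_*,2\pi/\beta)$. The curve $\ell(\delta):=\log r(\delta)-\ri\delta$ is continuous and injective. It lies in a level set of a nonconstant harmonic function, so each of its compact subarcs is rectifiable. The function $g$ is positive along it.

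\medskip\noindent
\textbf{Step 2} (The ends of the curve). As $\delta\downarrow0$ we have $r(\delta)\ge r_0(\delta)\to\infty$. For $\pi/\beta<\delta<2\pi/\beta$ the equation $H=2\pi$ reads
\[
Rr\sin(\vartheta-\delta)+r^\beta|\sin\beta\delta|=2\pi-\beta\delta.
\]
Let $\delta\uparrow2\pi/\beta$, and note that $-\pi<\vartheta-2\pi/\beta<\pi$. If $\vartheta>2\pi/\beta$, then $\sin(\vartheta-\delta)$ has a positive limit, so $r(\delta)\to0$. If $\vartheta<2\pi/\beta$, the limit is negative, so $r^{\beta-1}\ge R|\sin(\vartheta-\delta)|/|\sin\beta\delta|\to\infty$.

\medskip\noindent
\textbf{Step 3} (Moving the contour). As $r\to0$ we have $|g|=O(r^\beta)$, uniformly in $\delta$. When $\cos\beta\delta\ge1/2$, and in particular for $\delta$ near $0$ or $2\pi/\beta$, we have $|g|\le r^\beta\exp(Rr-r^\beta/2)$. Apply Cauchy's theorem to compact subarcs of the curve, joined to horizontal lines by vertical segments. The contributions of these segments vanish in the limit.

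If $\vartheta>2\pi/\beta$, the real line is thereby replaced by the curve, traversed with $\delta$ decreasing. If $\vartheta<2\pi/\beta$, it is replaced by the line $\im\ell=-2\pi/\beta$ followed by the curve, and this line contributes $k(\eta\e^{-2\pi\ri/\beta})/\beta$. Along the curve $g>0$ and $\im\,\mathrm{d}\ell=-\mathrm{d}\delta$. Therefore
\[
\im k(\eta)=\beta\int_0^{2\pi/\beta}g(\ell(\delta))\dd\delta+1_{\{\vartheta<2\pi/\beta\}}\im k(\eta\e^{-2\pi\ri/\beta}).
\]
The first term is positive. When the second term is present, the point $\eta\e^{-2\pi\ri/\beta}$ has argument in $(-\pi/\beta,0)$, so this term is positive by \eqref{eq:sign}.
\end{proof}

\begin{lemma}\label{lem:ends}
\begin{enumerate}[\rm(1)]
\item There is $\vartheta_0>\pi/\beta$ such that $k(\eta)\to0$ as $|\eta|\to\infty$, uniformly in $0\le\arg\eta\le\vartheta_0$.
\item $R(\vartheta)\to\infty$ as $\vartheta\downarrow\pi/\beta$.
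\item $(\pi-\vartheta)R(\vartheta)^p\to2\pi\beta^{p-1}$ as $\vartheta\uparrow\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\beta>1$, we can choose $\delta\in(0,\frac\pi{2\beta})$ and $\vartheta_0$ with $\frac\pi\beta<\vartheta_0<\frac\pi2+\delta$. Turn the path in the first integral of \eqref{eq:k} to the ray $\arg s=-\delta$. There is $\kappa>0$ such that $\cos(\arg\eta-\delta)\ge\kappa$ throughout the sector. Hence $|k(\eta)|\le\Gamma(1+\beta)(\kappa|\eta|)^{-\beta}$.

(2) Write $\vartheta=\pi/\beta+\ep$ and take $\delta=\pi/\beta-\ep$ in \eqref{eq:R}. The quotient is then of order $1/\ep$.

(3) Write $\vartheta=\pi-\ep$, so that $\sin(\vartheta-\delta)=\sin(\ep+\delta)$, and fix a small $\delta_0>0$. For $\delta\ge\delta_0$ the quotient in \eqref{eq:R} stays bounded as $\ep\downarrow0$. For $\delta,\ep\le\delta_0$ it equals
\[
(1+O(\delta_0))\,2\pi\beta^{p-1}\frac{\delta^{p-1}}{(\ep+\delta)^p}.
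\]
The last fraction is largest at $\delta=(p-1)\ep$, where it equals $(\beta-1)\beta^{-p}/\ep$. Let $\ep\downarrow0$ and then $\delta_0\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Put $R(\vartheta):=\infty$ for $0<\vartheta\le\pi/\beta$, and define the open set
\[
\Pi:=\{r\e^{\ri\vartheta}:0<\vartheta<\pi,\ 0<r<R(\vartheta)\}\subset\C^+.
\]

\medskip\noindent
\textbf{Step 1} (Each $\omega\in\C^-$ has exactly one preimage in $\Pi$). For large $n$, let $\vartheta_n^-$ and $\vartheta_n^+$ be the smallest and the largest solution of $R(\vartheta)=n$. Then $\vartheta_n^-\to\pi/\beta$ and $\vartheta_n^+\to\pi$. Define $\Pi_n$ in the same way as $\Pi$, but with $R$ replaced by $n$ outside $[\vartheta_n^-,\vartheta_n^+]$. These Jordan domains increase to $\Pi$.

The boundary of $\Pi_n$ has four parts: the segment $[-n,n]$, the arc $\{n\e^{\ri\vartheta}:0\le\vartheta\le\vartheta_n^-\}$, a piece of the curve $r=R(\vartheta)$, and the arc
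\[
C_n=\{-n\e^{-\ri\ep}:0\le\ep\le\ep_n\},\qquad\ep_n:=\pi-\vartheta_n^+.
\]
On the first part $k$ is real. On the second it is uniformly small, by Lemma \ref{lem:ends}(1). On the third $\im k\ge0$, by Lemma \ref{lem:barrier}. So for large $n$ the function $k-\omega$ takes values in $\C^+$ on these three parts, and its argument changes there by less than $\pi$ in total.

Now let $\eta=-n\e^{-\ri\ep}\in C_n$. Put $b=n\cos\ep$ and $s_b=(b/\beta)^{p-1}$. Substituting $s=s_bx$ in \eqref{eq:k} gives
\[
k(\eta)=k(-b)\,\E\exp(-\ri\,ns_b\sin\ep\cdot\Sigma_b),
\]
where the random variable $\Sigma_b$ has density proportional to $x^{\beta-1}\exp(s_b^\beta(\beta x-x^\beta))$ on $(0,\infty)$. The function $\beta x-x^\beta$ has a strict global maximum at $x=1$, so $\Sigma_b\to1$ in probability as $b\to\infty$. By Lemma \ref{lem:ends}(3), $\ep_nn^p\beta^{1-p}\to2\pi$. Hence $ns_b\sin\ep=2\pi\ep/\ep_n+o(1)$. Since $k(-b)\to\infty$, we obtain
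\[
k(\eta)-\omega=k(-b)\big(\e^{-2\pi\ri\ep/\ep_n}+o(1)\big),\qquad\text{uniformly on }C_n.
\]
In the positive orientation $\ep$ runs from $\ep_n$ to $0$, so the argument increases by $2\pi+o(1)$ along $C_n$.

The total change of argument is a multiple of $2\pi$, and therefore equals $2\pi$ for all large $n$. Thus $k=\omega$ has exactly one solution in $\Pi$, and this solution is simple.

\medskip\noindent
\textbf{Step 2} (Continuation of $h$). For $t\in\C^+$ let $h(t)$ be the solution of $k=1-t$ in $\Pi$. By Step 1 this is an analytic map from $\C^+$ to $\C^+$.

Let $t_0<1$, and let $\eta_0$ be the real solution of $k=1-t_0$. Since $k'(\eta_0)<0$, the local inverse of $1-k$ maps the upper half of a small disc around $t_0$ into $\C^+$, close to $\eta_0$. Such points belong to $\Pi$, because $\inf R>0$ and $R(\vartheta)\to\infty$ as $\vartheta\uparrow\pi$. By uniqueness, the local inverse agrees with $h$ there. So our map continues the function \eqref{eq:h}, and by reflection $h$ is analytic in $\C\setminus[1,\infty)$.

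The only zero of $h$ is a simple one at $0$, and $h(t)/t>0$ for $t<1$. Hence $\Lambda_0$ is analytic in the simply connected domain $\C\setminus[1,\infty)$ and real on $(-\infty,1)$.

\medskip\noindent
\textbf{Step 3} (The sign of $\im\Lambda_0$). In $\C^+$ we have
\[
\im\Lambda_0(t)=\beta\big(\arg h(t)-\arg t\big)+\arg(1-t).
\]
This is a bounded harmonic function, and it vanishes on $(-\infty,1)$.

Let $t\to t_0>1$ within $\C^+$. We claim that $\liminf\arg h(t)\ge\pi/\beta$. Otherwise $h(t)$ stays, along a sequence, in a sector $0\le\arg\eta\le\vartheta_1$ with $\vartheta_1<\pi/\beta$. We have $k(h(t))\to1-t_0<0$, so this sequence is bounded by Lemma \ref{lem:ends}(1). At a limit point, $k$ would take a negative real value in that sector. This contradicts \eqref{eq:sign} and the positivity of $k$ on $\R$.

Since $\arg t\to0$ and $\arg(1-t)\to-\pi$, it follows that $\liminf\im\Lambda_0(t)\ge0$ at $t_0$. The minimum principle for bounded harmonic functions allows us to ignore the two remaining boundary points $1$ and $\infty$. Hence $\im\Lambda_0\ge0$ in $\C^+$.
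\end{proof}

For $\beta=2/\alpha$ put $\Lambda_\alpha:=\Lambda_0-\gamma\log c$. Then Lemma \ref{lem:eq} takes the form
\begin{equation}\label{eq:key}
u=(1-t)\,t^{-\gamma}\,\e^{-\Lambda_\alpha(t)},\qquad t=T_{\mu_\alpha}(\ri u),\quad u>0.
\end{equation}
This differs from the equation \eqref{eq:free} of the free stable law only by the last factor.

\section{Unimodality of the limiting spectral distribution}\label{sec:unimodal}

We now state (L1).

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,2)$ the law $\mu_\alpha$ is unimodal. Its density $\rho_\alpha$ is even, and on $(0,\infty)$ it is positive and real analytic, with $\rho_\alpha'<0$. Consequently
\begin{equation}\label{eq:max}
\sup_x\rho_\alpha(x)=\rho_\alpha(0+)=\frac1\pi\,\Gamma\Big(1+\frac2\alpha\Big)\Big(\frac{\Gamma(1+\alpha/2)}{\Gamma(1-\alpha/2)}\Big)^{1/\alpha}.
\end{equation}
\end{theorem}

\begin{remark}
The value of the density at $0$ was found in \cite{BDG09,BCC11}. The new content of \eqref{eq:max} is that this value is the maximum.
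\end{remark}

The theorem is deduced from the criterion (Cr).

\begin{theorem}\label{thm:criterion}
Let $\gamma>1/2$. Let $\Lambda$ be analytic in $\C\setminus[1,\infty)$ and real on $(-\infty,1)$, with $\im\Lambda$ bounded and nonnegative in $\C^+$. Suppose that a symmetric probability measure $\mu\ne\delta_0$ satisfies
\begin{equation}\label{eq:hyp}
u=(1-t)\,t^{-\gamma}\,\e^{-\Lambda(t)},\qquad t=T_\mu(\ri u),\quad u>0.
\end{equation}
Then $\mu$ has a density $\rho$ which is positive and real analytic on $(0,\infty)$, and $\rho'<0$ there.
\end{theorem}

We work with the variable $w=X+\ri Y=1/(1-t)$. The function $\lambda(w):=\Lambda(1-1/w)$ is analytic in $\C\setminus(-\infty,0]$ and real on $(0,\infty)$. Its imaginary part is bounded and nonnegative in $\C^+$. So its Pick--Nevanlinna representation is
\begin{equation}\label{eq:PN}
\lambda(w)=\lambda_0+\int_{-\infty}^0\Big(\frac1{s-w}-\frac s{1+s^2}\Big)m(s)\dd s,
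\end{equation}
with $\lambda_0\in\R$ and a bounded function $m\ge0$. The function $m$ plays the part of the L\'evy measure. In $\C\setminus(-\infty,1]$ define $Z$ by
\begin{equation}\label{eq:Z}
\log Z(w):=\frac{\ri\pi}2+(\gamma-1)\log w-\gamma\log(w-1)-\lambda(w).
\end{equation}
For $w\in\C^+$ we have $\im\log Z=\frac\pi2-W$, where
\begin{align}
W(w)&:=(1-\gamma)\arg w+\gamma\arg(w-1)+U(w),\\
U(w)&:=\im\lambda(w)=\int_{-\infty}^0\frac{Y\,m(s)}{(X-s)^2+Y^2}\dd s.
\end{align}
When $w$ runs along a horizontal line, $1-t=1/w$ runs along the circle $\{Y^{-1}\sin\theta\,\e^{-\ri\theta}:0<\theta<\pi\}$, which touches $\R$ at $0$. The next lemma is the counterpart of the monotonicity along circles in \cite[Section 4]{HS17}.

\begin{lemma}\label{lem:circle}
The following hold for $Y>0$.
\begin{enumerate}[\rm(1)]
\item $W>\pi/2$ if $X\le1/2$.
\item $\partial_XU\le0$ and $\partial_XW<0$ if $X\ge1/2$. For fixed $Y$, $W\to0$ as $X\to\infty$.
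\item $Z(w)\to0$ as $|w|\to\infty$ with $X\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $U\ge0$, $\gamma>1/2$ and $\arg(w-1)>\arg w$. Hence $W>\frac12(\arg w+\arg(w-1))$, and the right side is at least $\pi/2$ when $X\le1/2$.

(2) For $s\le0$ the kernel in $U$ decreases in $X\ge0$, so $\partial_XU\le0$. For $X\ge1/2$ we have $|w-1|\le|w|$, and therefore
\[
\partial_XW=-\frac Y{|w|^2}-\gamma Y\Big(\frac1{|w-1|^2}-\frac1{|w|^2}\Big)+\partial_XU<0.
\]
The limit follows from $0\le U\le\|m\|_\infty\arg w$.

(3) For $X\ge1/2$ and $s\le0$ we have $\re\frac1{w-s}\le\frac1{1/2-s}$. The function $\frac1{1/2-s}+\frac s{1+s^2}$ is integrable on $(-\infty,0)$. By \eqref{eq:PN}, $-\re\lambda$ is thus bounded above on $\{X\ge1/2\}$, and so $Z(w)=O(1/|w|)$ there.
\end{proof}

By (1) and (2), every horizontal line in $\C^+$ contains exactly one point at which $W=\pi/2$. By the implicit function theorem these points form a real analytic graph $K$ over the $Y$-axis, and $K\subset\{X>1/2\}$. Put
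\begin{equation}\label{eq:Q}
Q(w):=-\frac{Z'(w)}{Z(w)}=\frac{1+E(w)}w,\qquad E(w):=\frac\gamma{w-1}+w\lambda'(w).
\end{equation}
On $K$ we have $\im Q=\partial_XW<0$, so $Z'\ne0$. Since $Z$ is positive on the connected curve $K$, it is strictly monotone along $K$. In particular $Z|_K$ is injective.

\begin{lemma}\label{lem:density}
The measure $\mu$ is absolutely continuous. For each $x>0$ there is a unique $w(x)\in K$ with $Z(w(x))=x$. The function $w(x)$ is real analytic, and the density of $\mu$ is
\begin{equation}\label{eq:density}
\rho(x)=-\frac1\pi\im\frac1{x\,w(x)}>0,\qquad x>0.
\end{equation}
\end{lemma}

\begin{proof}
Put $w(z):=1/(zG_\mu(z))$ for $z\in\C^+$. By the mapping properties of $T_\mu$, this function takes values in $\C\setminus(-\infty,1]$, and it maps the open first quadrant into $\C^+$. Hypothesis \eqref{eq:hyp} says that $\log Z(w(z))=\log z$ on the imaginary axis. By the identity theorem this holds in all of $\C^+$. In the first quadrant we therefore have $W(w(z))=\frac\pi2-\arg z<\frac\pi2$. By Lemma \ref{lem:circle}(1), $\re w(z)>1/2$ there.

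Let $z\to x>0$, and let $w_*$ be a cluster point of $w(z)$ in the Riemann sphere. Along a suitable sequence we have $w(z)\to w_*$, $Z(w(z))\to x$ and $W(w(z))\to\pi/2$. This rules out the following cases:
\begin{itemize}
\item $w_*=\infty$, where $Z\to0$ by Lemma \ref{lem:circle}(3);
\item $w_*\in(1,\infty)$, where $W\to0$;
\item $w_*=1$, where $|Z|\to\infty$;
\item $w_*\in[\frac12,1)$, where $W\to\gamma\pi>\pi/2$.
\end{itemize}
Hence $w_*\in\C^+$, so $w_*\in K$ and $Z(w_*)=x$. There is only one such point. Thus $w(z)$ extends continuously to $(0,\infty)$, with values in $K$. The extension is real analytic because $Z'\ne0$ on $K$.

Stieltjes inversion now shows that $\mu$ has the density \eqref{eq:density} on $(0,\infty)$, and symmetry takes care of $(-\infty,0)$. Finally, suppose that $\mu$ had an atom at $0$. Then $T_\mu(\ri u)$ would converge to a point of $(0,1)$ as $u\downarrow0$, and the right side of \eqref{eq:hyp} would have a positive limit. This is absurd.
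\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
It remains to find the sign of $\rho'$. Write $w=w(x)=X+\ri Y$ and $E=E(w)$. By \eqref{eq:Q} we have $xw'(x)=-1/Q(w)=-w/(1+E)$. Hence
\[
x^2\frac{\mathrm{d}}{\mathrm{d}x}\frac1{xw}=-\frac1w+\frac1{w(1+E)}=-\frac E{w(1+E)}.
\]
Taking imaginary parts and using \eqref{eq:density}, we get
\begin{equation}\label{eq:derivative}
-\pi x^2\rho'(x)=\frac{Y|E|^2+\im(w\overline E)}{|w|^2\,|1+E|^2}.
\end{equation}
Since $\im\lambda'=\partial_XU$, the definition of $E$ gives
\begin{equation}
\im(w\overline E)=\frac{\gamma\,Y(2X-1)}{|w-1|^2}-|w|^2\,\partial_XU(w).
\end{equation}
The first term is positive because $X>1/2$ on $K$. By Lemma \ref{lem:circle}(2), $\partial_XU(w)\le0$. So the right side of \eqref{eq:derivative} is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\gamma=1/\alpha>1/2$. By Theorem \ref{thm:inverse} and \eqref{eq:key}, Theorem \ref{thm:criterion} applies with $\Lambda=\Lambda_\alpha$. This proves everything except the value in \eqref{eq:max}.

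For $u>0$ put $t=T_{\mu_\alpha}(\ri u)$ and $v=h(t)^{-\beta}$. By Lemma \ref{lem:eq} and \eqref{eq:kA},
\begin{equation}\label{eq:v}
v=u\,(ct)^{-\gamma},\qquad 1-t=\E\Big[\frac v{v+A}\Big].
\end{equation}
The negative moments of $A$ are
\begin{equation}\label{eq:moments}
\E A^{-n}=\frac1{\Gamma(n)}\int_0^\infty s^{n-1}\e^{-s^{1/\beta}}\dd s=\frac{\Gamma(1+n\beta)}{n!},\qquad n\ge1.
\end{equation}
As $u\downarrow0$ we have $t\to1$ and $v\to0$. Therefore
\begin{equation}\label{eq:G0}
\ri\,G_{\mu_\alpha}(\ri u)=\frac{1-t}u=(ct)^{-\gamma}\,\E\Big[\frac1{v+A}\Big]\longrightarrow c^{-\gamma}\,\Gamma(1+\beta).
\end{equation}
The left side equals $\int u\rho_\alpha(x)(u^2+x^2)^{-1}\dd x$. It tends to $\pi\rho_\alpha(0+)$, because $\rho_\alpha$ is even and decreasing in $|x|$.
\end{proof}

\begin{example}
With $\Lambda=0$, Theorem \ref{thm:criterion} and \eqref{eq:free} give back Biane's theorem for $\fst_\alpha$, $\alpha<2$. If in addition $\gamma=1$, then $w(x)=1+\ri/x$ and $E=-\ri x$. Formula \eqref{eq:derivative} becomes $-\pi\rho'(x)=2x/(1+x^2)^2$, as it should for the Cauchy density.
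\end{example}

\section{Factorization through the free stable law}\label{sec:factor}

By Theorems \ref{thm:BV} and \ref{thm:inverse}, there is a $\boxtimes$-infinitely divisible law $\nu_\alpha$ on $(0,\infty)$ with
\begin{equation}
S_{\nu_\alpha}(-t)=\e^{\Lambda_\alpha(t)}=c^{-\gamma}(1-t)\Big(\frac{h(t)}t\Big)^\beta,\qquad0<t<1.
\end{equation}
Statement (L2) is the first part of the next theorem.

\begin{theorem}\label{thm:factor}
Let $\alpha\in(0,2)$.
\begin{enumerate}[\rm(1)]
\item $\mu_\alpha=\fst_\alpha\boxtimes\nu_\alpha$.
\item The law of the classical positive $\alpha/2$-stable variable $c^\gamma A$ is $\fst^+_{\alpha/2}\boxtimes\nu_\alpha$. In particular, it is $\boxtimes$-infinitely divisible.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\mu$ be symmetric with no atom at $0$. Comparing \eqref{eq:T} with \eqref{eq:S}, we see that $S_{\mu^2}(-t)=(1-t)/(tu^2)$ when $t=T_\mu(\ri u)$. So \eqref{eq:free} and \eqref{eq:key} give
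\[
S_{\fst_\alpha^2}(-t)=\frac{t^{2\gamma-1}}{1-t},\qquad S_{\mu_\alpha^2}(-t)=\frac{t^{2\gamma-1}}{1-t}\,\e^{2\Lambda_\alpha(t)}.
\]
By \eqref{eq:APA}, $\mu_\alpha^2=(\fst_\alpha\boxtimes\nu_\alpha)^2$. A symmetric law is determined by its square.

(2) By \eqref{eq:kA}, the equation $t=\E[c^\gamma A/(v+c^\gamma A)]$ is equivalent to $v=c^\gamma h(t)^{-\beta}$. So the $S$-transform of the law of $c^\gamma A$ at $-t$ equals $t^{\beta-1}\e^{\Lambda_\alpha(t)}$. This is the $S$-transform of $\fst^+_{\alpha/2}\boxtimes\nu_\alpha$. Its logarithm satisfies the hypothesis of Theorem \ref{thm:BV}.
\end{proof}

A \emph{scale mixture of Cauchy laws} is a measure $\mu$ with $G_\mu(z)=\int(z+\ri x)^{-1}\sigma(\mathrm{d}x)$ for some probability measure $\sigma$ on $(0,\infty)$. Equivalently,
\begin{equation}\label{eq:mixture}
T_\mu(\ri u)=\int_0^\infty\frac x{u+x}\,\sigma(\mathrm{d}x),\qquad u>0.
\end{equation}

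\begin{corollary}\label{cor:ID}
Let $\alpha\in(0,2)$.
\begin{enumerate}[\rm(1)]
\item The law $\mu_\alpha$ is a scale mixture of Cauchy laws if and only if $\alpha\le1$. In that case it is classically infinitely divisible.
\item The density of $\mu_\alpha$ is not real analytic at $0$, and $\mu_\alpha$ is not freely infinitely divisible.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $\alpha\le1$, then $\gamma\ge1$. Theorem \ref{thm:BV} provides $\sigma$ with $S_\sigma(-t)=t^{\gamma-1}\e^{\Lambda_\alpha(t)}$. By \eqref{eq:S} and \eqref{eq:key}, the identity \eqref{eq:mixture} holds for $\mu_\alpha$. The characteristic function of $\mu_\alpha$ is then $\int\e^{-x|s|}\sigma(\mathrm{d}x)$, which is log-convex in $s>0$. All its positive powers are characteristic functions by P\'olya's criterion, so $\mu_\alpha$ is infinitely divisible (this argument is due to Kelker \cite{K71}).

If $\alpha>1$, then \eqref{eq:key} shows that $T_{\mu_\alpha}(\ri u)=O(u^{-\alpha})$ as $u\to\infty$. Under \eqref{eq:mixture}, on the other hand, $uT_\mu(\ri u)$ is positive and increasing. So \eqref{eq:mixture} cannot hold.

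(2) Suppose that the density is analytic at $0$. Then $G_{\mu_\alpha}$ continues analytically to a neighborhood of $0$. So does $t(u)=T_{\mu_\alpha}(\ri u)$, and $t(0)=1$. The first formula in \eqref{eq:v} is then an analytic change of variable near $0$. By the second formula, $v\mapsto\E[v/(v+A)]$ is the restriction of a function analytic at $0$. Its Taylor coefficients are $(-1)^{n-1}\E A^{-n}$, $n\ge1$. By \eqref{eq:moments} and $\beta>1$, the radius of convergence is $0$, a contradiction.

A freely infinitely divisible law has a real analytic density near every real point at which its Cauchy transform has a finite non-real boundary value; see \cite[Proposition 5.1]{BB05} and \cite{Hu}. By \eqref{eq:G0}, the origin is such a point for $\mu_\alpha$. Hence $\mu_\alpha$ is not freely infinitely divisible.
\end{proof}

The symmetric free stable laws are classically infinitely divisible for $\alpha\le1$ and not for $\alpha>1$ \cite{HSW20}. Corollary \ref{cor:ID} gives only the first half of this statement for $\mu_\alpha$.

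\begin{problem}
Is $\mu_\alpha$ classically infinitely divisible for any $\alpha\in(1,2)$?
\end{problem}

Heavy-tailed sample covariance matrices also have a limiting spectral law \cite{BDG09}. The proof of Theorem \ref{thm:criterion} uses that the mode is at $0$, and it does not cover rectangular matrices.

\begin{problem}
Is the absolutely continuous part of that law unimodal for every aspect ratio?
\end{problem}

\end{document}
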